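\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PC}{\mathcal{P}}
\newcommand{\wPC}{\widehat{\mathcal{P}}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Lattice-Supported Splines by Long Division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 41A15, Secondary 13P25, 52C35.}

\begin{abstract}
DiPasquale proved that the space $C^r_d(\PC)$ of splines of smoothness $r$ and degree at most $d$ on a pure hereditary $n$-dimensional polytopal complex $\PC\subset\R^n$ has a lattice-supported basis for $d\gg0$. His argument localizes the spline module at every prime ideal. We give a short proof of this theorem, together with its refinement for Hilbert polynomials, using division with remainder in one variable. The proof is constructive and shows that $d\ge m(r+1)-n$ suffices, where $m$ is the number of hyperplanes spanned by interior codimension one faces. This bound is attained for every $n$ and $r$.
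\end{abstract}

\maketitle

\section{Introduction}

A spline on a polytopal complex $\PC\subset\R^n$ is a function given by one polynomial on each facet. The splines with $r$ continuous derivatives form a module $C^r(\PC)$ over the polynomial ring, and those of degree at most $d$ form a finite dimensional space $C^r_d(\PC)$. To compute in this space one wants a basis whose members have small support.

For triangulations, small support usually means support in the star of a vertex. In the plane such bases exist for $d\ge 3r+2$, by work of Hong \cite{Hong} and of Ibrahim and Schumaker \cite{IS}. In $\R^n$, Davydov \cite{Dav} constructs stable local bases for $d\ge r2^n+1$. On general polytopal complexes stars do not suffice. DiPasquale \cite{LS} replaced them by subcomplexes attached to the flats of a hyperplane arrangement, and called a spline supported on one of these \textit{lattice-supported}. His main theorem \cite[Theorem 4.7]{LS} says that such splines span $C^r_d(\PC)$ for $d\gg0$, and that on a central complex the flats of rank at most $k$ account for the first $k+1$ coefficients of the Hilbert polynomial.

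The proof in \cite{LS} describes the localization of $C^r(\PC)$ at each prime, uses this to bound the support of the quotient by the lattice-supported splines, and concludes with the dimension theory of finitely generated graded modules. The extensions to mixed smoothness and to spline complexes in \cite{Mixed,Primes} keep this method, and we know of no other proof. More recently, Stoltz \cite{Stoltz} has studied localization for splines on edge-labeled graphs, and Yuan \cite{Yuan} has related local bases to flasque sheaves on the face poset.

Here we prove both parts of DiPasquale's theorem by long division. For a flat $W$, divide every polynomial piece of a spline by $Q_W$, the product of the $(r+1)$st powers of the equations of the hyperplanes not containing $W$. The remainders again form a spline, and the part removed is a sum of lattice-supported splines. Our main observation, Proposition~\ref{key}, is that after one such division for each flat, in any order, nothing is left of a polynomial in the ideal generated by the $Q_W$. This ideal contains all forms of large degree (Lemma~\ref{ideal}), and Theorem~\ref{main} follows. No localization, dimension theory or finite generation is used. The argument also replaces $d\gg0$ by an explicit bound, which we show in \S5 to be sharp.

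Two ingredients are borrowed. That a spline divisible by suitable powers of boundary equations can be extended by zero is used in \cite[\S3]{LS}. The rewriting step in Lemma~\ref{ideal} is, after clearing denominators, a standard step in partial fraction decomposition on an arrangement; see \cite[Algorithm 2]{BMP}, and \cite{BV} for the general theory. Related results on ideals generated by products of linear forms are in \cite{Toh,dKY}.

\subsection{Example of the division step}
Cut an interval containing $0$ and $1$ in its interior at these two points. Let $F$ be a $C^r$ spline of degree at most $d$ on the resulting three intervals, with $d\ge 2r+1$. Write each piece of $F$ as a form of degree $d$ in $a=x$ and $b=1-x$. Division by $b^{r+1}$ gives $F=F'+F''$, where $F'$ collects the monomials divisible by $b^{r+1}$. The smoothness conditions say that certain coefficients of neighboring pieces agree, so $F'$ and $F''$ are splines. Since $b^{r+1}$ divides the pieces of $F'$, the parts of $F'$ on the two sides of $x=1$ are splines on their own. Since $d\ge2r+1$, the pieces of $F''$ are divisible by $a^{r+1}$, so $F''$ splits in the same way at $x=0$. Thus $F$ is a sum of four splines, each supported on at most two intervals.

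This is the familiar Bernstein--B\'ezier argument. With more hyperplanes there is in general no monomial basis adapted to all of them, but the division still works.

\section{Lattice Complexes}

Fix $n\ge1$ and $r\ge0$. Let $\PC\subset\R^n$ be a finite polytopal complex whose maximal faces, or \textit{facets}, all have dimension $n$, and write $\PC_n$ for the set of facets. The \textit{dual graph} $G(\PC)$ has vertex set $\PC_n$ and one edge for each $(n-1)$-dimensional face $\tau=\sigma\cap\sigma'$ shared by two facets. These faces $\tau$ span distinct hyperplanes $H_1,\dots,H_m$, with equations $l_1,\dots,l_m\in R=\R[x_1,\dots,x_n]$. We write $l_\tau$ for the $l_i$ that vanishes on $\tau$.

As in \cite{LS}, we assume that $\PC$ is \textit{hereditary}: the facets containing any given nonempty face induce a connected subgraph of $G(\PC)$. The standard smoothness criterion \cite{BR} then identifies $C^r(\PC)$ with the module of tuples $F=(F_\sigma)_{\sigma\in\PC_n}$ of polynomials such that
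\begin{equation}\label{smooth}
l_\tau^{r+1}\mid F_\sigma-F_{\sigma'}\qquad\text{for every edge $\tau=\sigma\cap\sigma'$ of $G(\PC)$.}
\end{equation}
We work only with this description, and call the $F_\sigma$ the \textit{pieces} of $F$.

A \textit{flat} is a nonempty intersection of some of the $H_i$, the whole space $\R^n$ included. Its \textit{rank} is its codimension. The set of flats is denoted $L_\PC$.

\begin{defn}
For a flat $W$, let $G_W$ be the subgraph of $G(\PC)$ that keeps all vertices and those edges $\tau$ for which $l_\tau$ vanishes on $W$. The facets in one connected component of $G_W$ form a \emph{lattice complex}. We write $C^r_W(\PC)$ for the span of the splines that vanish outside a single component of $G_W$.
\end{defn}

\subsection{Central complexes and cones}\label{cones}
The complex $\PC$ is \textit{central} if the $H_i$ have a common point, which we take as the origin. Then the $l_i$ are linear forms, so the homogeneous parts of a spline are splines. Hence $C^r(\PC)$, each $C^r_W(\PC)$, and
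\[
LS^{r,k}(\PC):=\sum_{W\in L_\PC,\ \rk W\le k}C^r_W(\PC)
\]
are graded. We write $M_d$ for the degree $d$ part of a graded module $M$, and $HP(M,d)$ for its Hilbert polynomial.

For arbitrary $\PC$, the cone $\wPC\subset\R^{n+1}$ over $\{1\}\times\PC$ is central. It has the same dual graph as $\PC$, and its $m$ hyperplanes are given by the homogenizations of the $l_i$ with respect to a new variable $x_0$. We define $C^r(\wPC)$ by \eqref{smooth} with these forms. Each $W\in L_{\wPC}$ gives a subgraph $G_W$ of $G(\PC)$. Let $LS^{r,k}_d(\PC)$ be the span of the splines in $C^r_d(\PC)$ that vanish outside a single component of $G_W$ for some $W\in L_{\wPC}$ of rank at most $k$. For $k=n$ these spanning splines are called \textit{lattice-supported}.

Homogenization $f\mapsto x_0^df(x_1/x_0,\dots,x_n/x_0)$ and its inverse, setting $x_0=1$, preserve both \eqref{smooth} and the vanishing of a piece. They therefore identify
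\begin{equation}\label{hom}
LS^{r,k}_d(\PC)\subset C^r_d(\PC)\qquad\text{with}\qquad LS^{r,k}(\wPC)_d\subset C^r(\wPC)_d .
\end{equation}

\textbf{Remark:} These spaces are the ones defined in \cite{LS}. There some isolated vertices are dropped from $G_W$, but every single facet is counted at the flat of rank zero, so the sums agree. Also, for central $\PC$ the flats of $\wPC$ are the $\R\times W$ with $W\in L_\PC$, so it does not matter which of the two lattices is used.

\section{Division in $C^r(\PC)$}

In this section $\PC$ is central. We use only that the edges of a graph are labeled by linear forms, so everything applies to cones as well. For a flat $W$ and for $0\le k\le n-1$, set
\[
Q=\prod_{i=1}^m l_i^{r+1},\qquad Q_W=\prod_{H_i\not\supset W}l_i^{r+1},\qquad J_k=\sum_{\rk W\le k}Q_WR .
\]

Let $W\neq\{0\}$ be a flat. Since $W$ is not a finite union of proper subspaces, it contains a vector $v\ne0$ lying on no $H_i\not\supset W$. Fix linear coordinates $t,y_1,\dots,y_{n-1}$ in which $v=(1,0,\dots,0)$. Then $l_i$ involves $t$ exactly when $H_i\not\supset W$. In particular, the leading coefficient of $Q_W$ as a polynomial in $t$ is a nonzero constant, and we may divide by $Q_W$ in $R=\R[y][t]$. Let
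\[
\rho_W(f)=\text{the remainder of $f$ on division by $Q_W$.}
\]
The map $\rho_W:R\to R$ is $\R[y]$-linear, vanishes on $Q_WR$, and satisfies $\rho_W(f)\equiv f\pmod{Q_W}$. We apply it to a spline piece by piece.

\begin{lem}\label{divisor}
If $q$ divides $Q$, then $\rho_W(qR)\subset qR$.
\end{lem}

\begin{proof}
Sorting the linear factors of $q$, write $q=ab$ with $a\in\R[y]$ and $b\mid Q_W$. Then $\rho_W(qf)=a\,\rho_W(bf)$. Since $\rho_W(bf)\equiv bf\pmod{Q_W}$, it is divisible by $b$.
\end{proof}

\begin{lem}\label{step}
If $F\in C^r(\PC)$, then $\rho_W(F)\in C^r(\PC)$ and $F-\rho_W(F)\in C^r_W(\PC)$.
\end{lem}

\begin{proof}
Lemma~\ref{divisor} with $q=l_\tau^{r+1}$ shows that $\rho_W$ preserves \eqref{smooth}. So $E=F-\rho_W(F)$ is a spline, and $Q_W$ divides its pieces. For a component $K$ of $G_W$, let $E^K$ equal $E$ on $K$ and $0$ elsewhere. Then $E=\sum_K E^K$, and it remains to check \eqref{smooth} for $E^K$. This is clear at an edge with both ends or neither end in $K$. An edge $\tau$ with exactly one end in $K$ is not in $G_W$, so $l_\tau^{r+1}$ divides $Q_W$ and hence every piece of $E^K$.
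\end{proof}

\begin{prop}\label{key}
Let $0\le k\le n-1$. A spline $F\in C^r(\PC)$ whose pieces all lie in $J_k$ belongs to $LS^{r,k}(\PC)$.
\end{prop}

\begin{proof}
Let $\rho$ be the composite, in any order, of the maps $\rho_W$ with $\rk W\le k$. Applying Lemma~\ref{step} to one factor after another gives $F-\rho(F)\in LS^{r,k}(\PC)$. Now $\rho$ vanishes on each summand $Q_WR$ of $J_k$: the factors applied before $\rho_W$ map $Q_WR$ into itself by Lemma~\ref{divisor}, and $\rho_W$ then sends it to zero. As $\rho$ is additive, $\rho(J_k)=0$. Hence $\rho(F)=0$.
\end{proof}

\textbf{Remark:} Extension by zero alone gives the weaker inclusion $J_k\cdot C^r(\PC)\subset LS^{r,k}(\PC)$, which is in effect what the localization argument of \cite{LS} exploits. To get from there to a statement in degree $d$ one needs generators of $C^r(\PC)$. Proposition~\ref{key} avoids them, because its hypothesis is tested on one polynomial at a time.

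\section{Lattice-Supported Splines}

It remains to see that $J_k$ is large.

\begin{lem}\label{ideal}
In the notation of \S3, $\dim_\R(R/J_k)_d=O(d^{\,n-k-2})$ for $0\le k\le n-2$, and $(R/J_{n-1})_d=0$ for $d>m(r+1)-n$.
\end{lem}

\begin{proof}
Fix $0\le k\le n-1$. Given a divisor $q$ of $Q$, let $W$ be the flat cut out by the linear factors of $Q/q$. A form $l_i$ not vanishing on $W$ does not divide $Q/q$, so $Q_W\mid q$. Thus $qR\subset J_k$ if $\rk W\le k$. Otherwise $Q/q$ has $k+1$ independent linear factors $z_1,\dots,z_{k+1}$. Completing them to linear coordinates $z_1,\dots,z_n$, we have
\[
qR=q\,\R[z_{k+2},\dots,z_n]+qz_1R+\dots+qz_{k+1}R,
\]
and each $qz_j$ is a divisor of $Q$ of larger degree than $q$.

Start from $q=1$ and repeat. The process stops because degrees increase. It writes $R$ as the sum of $J_k$ and finitely many graded spaces $q\,\R[z_{k+2},\dots,z_n]$, each with $\deg q\le m(r+1)-k-1$. For $k\le n-2$, such a space has dimension $O(d^{\,n-k-2})$ in degree $d$. For $k=n-1$, it is spanned by the single form $q$, of degree at most $m(r+1)-n$.
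\end{proof}

The following is \cite[Theorem 4.7]{LS}, with explicit bounds in place of $d\gg0$.

\begin{thm}\label{main}
Let $\PC\subset\R^n$ be a pure, $n$-dimensional, hereditary polytopal complex whose interior codimension one faces span $m$ distinct hyperplanes.
\begin{enumerate}
\item Suppose $\PC$ is central. Then $HP(LS^{r,k}(\PC),d)$ and $HP(C^r(\PC),d)$ have the same first $k+1$ coefficients, and $LS^{r,n-1}(\PC)_d=C^r(\PC)_d$ for $d>m(r+1)-n$.
\item For $d\ge m(r+1)-n$ we have $LS^{r,n}_d(\PC)=C^r_d(\PC)$. That is, $C^r_d(\PC)$ has a basis of lattice-supported splines.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $0\le k\le n-1$. By Proposition~\ref{key}, the kernel of the reduction map $C^r(\PC)_d\to\bigoplus_{\sigma\in\PC_n}(R/J_k)_d$ lies in $LS^{r,k}(\PC)_d$. Hence
\[
0\le\dim_\R C^r(\PC)_d-\dim_\R LS^{r,k}(\PC)_d\le \#\PC_n\cdot\dim_\R(R/J_k)_d .
\]
Now use Lemma~\ref{ideal}. For $k=n-1$ the right side is zero when $d>m(r+1)-n$. This gives the stated equality, and equality of the Hilbert polynomials for all $k\ge n-1$. For $k\le n-2$ the right side is $O(d^{\,n-k-2})$, so the coefficients of $d^{n-1},\dots,d^{n-k-1}$ agree. These are the first $k+1$ coefficients, since $R\subset C^r(\PC)\subset R^{\PC_n}$ shows that $HP(C^r(\PC),d)$ has degree $n-1$.

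(2) The argument for (1), applied to $\wPC\subset\R^{n+1}$, gives $LS^{r,n}(\wPC)_d=C^r(\wPC)_d$ for $d>m(r+1)-(n+1)$. Conclude by \eqref{hom}.
\end{proof}

The simplicial consequence drawn in \cite{LS} also follows directly.

\begin{cor}
If $\PC$ is simplicial and $d\ge m(r+1)-n$, then $C^r_d(\PC)$ has a basis of splines each supported in the star of a vertex.
\end{cor}

\begin{proof}
Let $W\in L_{\wPC}$ have rank at most $n$, and pick $0\ne v\in W$. For each facet $\sigma$, expand $v$ in the basis of $\R^{n+1}$ formed by the vectors $(1,p)$ with $p$ a vertex of $\sigma$. If $\tau=\sigma\cap\sigma'$ is an edge of $G_W$, then $v$ can be expanded using only the vertices of $\tau$, so the expansions for $\sigma$ and $\sigma'$ coincide. The expansion is thus constant on each component of $G_W$, and a vertex with nonzero coefficient belongs to every facet of that component. Apply Theorem~\ref{main}(2).
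\end{proof}

\section{Sharpness of the Degree Bound}

The bound in Theorem~\ref{main} grows with $m$. For large triangulations it is weaker than the bounds of \cite{Hong,IS,Dav}, and it does not settle \cite[Conjecture 5.5]{LS}, which would give a planar bound depending only on $r$ and the largest number of edges of a facet. As a function of $n$, $m$ and $r$, however, it is attained whenever there is an $n$-polytope with $m$ codimension one faces.

\begin{prop}
Let $\sigma\subset\R^n$ be an $n$-polytope with $m$ codimension one faces, and form $\PC$ by attaching a low pyramid to each of them. Then $LS^{r,n}_d(\PC)\ne C^r_d(\PC)$ for $d=m(r+1)-n-1$.
\end{prop}

\begin{proof}
Place each apex just outside the barycenter of its base, so that two pyramids meet only along their bases. The dual graph then joins $\sigma$ to each pyramid and has no other edges. So $\PC$ is hereditary, and its hyperplanes are the $m$ hyperplanes bounding $\sigma$.

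We use the notation of \S3 for $\wPC$. Suppose a spline $F$ vanishes outside the component of $G_W$ containing $\sigma$. Then it vanishes on the pyramid across each $H_i\not\supset W$, so $Q_W\mid F_\sigma$. It follows that $F_\sigma\in J_n$ for every $F\in LS^{r,n}(\wPC)$.

Since $\sigma$ is bounded, some $n+1$ of the homogenized forms are independent, say $l_1,\dots,l_{n+1}$. Let $f=Q/(l_1\cdots l_{n+1})$, a form of degree $d$. On any flat $W\ne\{0\}$ one of these $n+1$ forms is nonzero. Hence $f$ has smaller degree in $t$ than $Q_W$, and $\rho_W(f)=f$. The composite $\rho$ from the proof of Proposition~\ref{key} therefore fixes $f$, while it vanishes on $J_n$. So $f\notin J_n$, and the spline equal to $f$ on every facet is not in $LS^{r,n}(\wPC)_d$. Conclude by \eqref{hom}.
\end{proof}

The fact that $f\notin J_n$ can also be read off from the decomposition of rational functions with poles on an arrangement due to Brion and Vergne \cite{BV}.

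\end{document}
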